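# A sampling formula for genetic hitchhiking with a sharp polynomial error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etheridge, Pfaffelhuber and Wakolbinger approximated the ancestral partition of a sample of fixed size $n$, taken after a selective sweep of strength $\alpha$, with error $O((\log\alpha)^{-2})$. They assumed a recombination rate $\rho=\gamma\alpha/\log\alpha$. We show that a marked Yule tree stopped at $\alpha(\sin \pi c/\pi c)^{1/c}$ lines, where $c=\rho/\alpha$, has total variation error $O(n^2\log\alpha/\alpha)$. The bound is uniform in $n$ and in $c\le c_0<1$. We derive an explicit sampling formula which is correct to every order in $1/\log\alpha$. We also compute the leading error term. This shows that the rate $\log\alpha/\alpha$ is sharp and gives a corrected formula with error $O(1/\alpha)$.

## 1. The model and previous results

We use the model of [5]. The frequency of the beneficial allele $B$ enters from $0$, solves
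$$dX=\sqrt{2X(1-X)}\,dW+\alpha X(1-X)\coth(\alpha X/2)\,dt,$$
and first hits $1$ at time $T$. Given $X$, follow $n$ neutral lineages backward from time $T$, all starting in background $B$. A lineage moves from $B$ to $b$ at rate $\rho(1-X)$ and from $b$ to $B$ at rate $\rho X$. Two lineages in $B$ merge at rate $2/X$, and two in $b$ merge at rate $2/(1-X)$. This is the structured coalescent of [2].

At time $0$ we obtain a partition $\Pi$ of $[n]=\{1,\dots,n\}$ in which every block has a *type*, $B$ or $b$. At most one block has type $B$: the family of the founder of the sweep. Throughout, $c=\rho/\alpha>0$ and $\alpha\ge2$.

**Previous results.** For fixed $n$ and $\rho=\gamma\alpha/\log\alpha$, the classical approximation going back to Maynard Smith and Haigh [9] has error $O(1/\log\alpha)$. Theorem 1 of [5] improves this to $O((\log\alpha)^{-2})$, by means of a marked Yule tree stopped at $\lfloor\alpha\rfloor$ lines. Schweinsberg and Durrett [12] had obtained the analogous error $O((\log N)^{-2})$ in a Moran model.

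Later rigorous work treats two neutral loci [11, 3] and recurrent mutation [8], without improving the order of the error. Hermisson and Pfaffelhuber [8] identify double recombination on one lineage as the main source of error. Barton [1] gave analytic formulas for pairs of lineages within an approximate model of the sweep, and Eriksson et al. [4] gave a numerically accurate approximation. These two papers do not prove error bounds. To my knowledge, $O((\log\alpha)^{-2})$ is the best proved accuracy.

**Labels.** To record the labels used in [5], we also give each block a *tag* in $\{0,1,2\}$, initially $0$. To *raise* a tag $\tau$ means to replace it by $\tau^+$, where $\tau^+=2$ if there are still $n$ blocks and $\tau^+=\max(\tau,1)$ otherwise. A block's tag is raised whenever the block moves from $B$ to $b$. A merged block gets the larger of the two tags.

Write $\Pi^+$ for $\Pi$ with its tags. In the terminology of [5, Definition 2.5], a block with type and tag $(B,0)$ is nonrecombinant, $(b,1)$ is early recombinant, $(b,2)$ is late recombinant, and $(B,1)$ and $(B,2)$ are exceptional. Here "early" and "late" refer to the first merger in the structured coalescent.

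**Operators.** Let $\mathcal S$ be the finite set of typed and tagged partitions of $[n]$ in which every $b$-block has $\tau=\tau^+$. Let $\sigma_0$ be the initial state and $N_b$ the number of $b$-blocks. A state is *terminal* if it has at most one $B$-block. We use four Markov generators on $\mathcal S$, which update tags as above:

- $K$: each $B$-block changes to type $b$ at rate 1;
- $J$: each $b$-block changes to type $B$ at rate 1;
- $M$: each pair of $B$-blocks merges at rate 1;
- $\bar M$: each pair of $b$-blocks merges at rate 1.

## 2. Results

For $c<1$ put
$$\kappa=\frac{\pi c}{\sin\pi c},\qquad m=\max\bigl(n,\lfloor\alpha\kappa^{-1/c}\rfloor\bigr),\qquad \lambda=\kappa\alpha^{-c}.$$

**The Yule chain.** Start from $\sigma_0$ and raise each tag independently with probability $1-1/\kappa$. Then run the stages $i=m,m-1,\dots,1$. Stage $i$ has two steps.

1. Run the generator $cK$ for an independent exponential time of rate $i$.
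2. If $i\ge2$ and there are now $k$ blocks of type $B$, merge a uniformly chosen pair of them with probability $k(k-1)/(i(i-1))$.

By induction $k\le i$ during stage $i$, so this is well defined. Call the final state $\Upsilon^+$, or $\Upsilon$ without tags. The partition $\Upsilon$ is that of $n$ lines sampled from a marked Yule tree with $m$ lines; compare [5, Remark 3.7 and (4.11)].

**Theorem 1 (uniform approximation).**

(a) For every $c_0<1$ there is a constant $C=C(c_0)$ such that, for all $\alpha\ge2$, $n\ge1$ and $0<c\le c_0$,
$$d_{TV}(\Pi,\Upsilon)\le Cn^2\,\frac{\log\alpha}{\alpha},\qquad d_{TV}(\Pi^+,\Upsilon^+)\le C(n^2+cn^3)\,\frac{\log\alpha}{\alpha}.$$

(b) For all $c\ge3/4$, the probability that $\Pi$ has a nonsingleton block is at most $Cn^2\log\alpha/\alpha$, with $C$ absolute.

Thus the law of the partition into families is determined asymptotically for every recombination rate and all $n=o(\sqrt{\alpha/\log\alpha})$.

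We next give the sampling formula. A terminal typed partition of a finite set has a *shape* $\mathbf n=(n_0;n_1,\dots,n_k)$. Here $n_0\ge0$ is the size of its $B$-block, and $n_1,\dots,n_k$ are the sizes of its $b$-blocks. Call the partition *reduced* if it has no singleton of type $b$. Write $\ell=\sum_a n_a$, and let $\mathbf n-e_a$ be the shape with $n_a$ lowered by one, deleting an empty $b$-block.

Define rational functions $Q_i(\mathbf n)$ of $c$ by $Q_i(\emptyset)=1$, $Q_1(1;)=1/(1+c)$, $Q_1(0;1)=c/(1+c)$ and, for $i\ge\max(\ell,2)$,
$$(i+\ell c)Q_i(\mathbf n)=c\!\!\sum_{a\ge1:\,n_a=1}\!\!Q_i(\mathbf n-e_a)+\frac{(i-\ell)(i+\ell-1)}{i-1}Q_{i-1}(\mathbf n)+\sum_{a\ge0}\frac{n_a(n_a-1)}{i-1}Q_{i-1}(\mathbf n-e_a).\tag{1}$$
Terms with coefficient zero are omitted. For reduced shapes put $\mu(\emptyset)=1$, $\mu(1;)=\Gamma(1+c)$ and, for $\ell\ge2$,
$$\mu(\mathbf n)=\sum_{i=\ell}^\infty\frac{\Gamma(i+\ell c)\,(i-2)!}{(i-\ell)!\,(i+\ell-1)!}\sum_{a\ge0}n_a(n_a-1)\,Q_{i-1}(\mathbf n-e_a).\tag{2}$$
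These numbers depend on $c$ but not otherwise on $\alpha$.

Let $\eta$ be a terminal typed partition of $[n]$, and let $L$ be the union of its $b$-singletons. Define
$$\mathsf S(\eta)=\sum_{D\subseteq L}(-1)^{|D|}\,\lambda^{\,n-|L|+|D|}\sum_{\eta'}\mu(\eta')\prod_{I}(1-|I|).\tag{3}$$
The inner sum is over the reduced terminal typed partitions $\eta'$ of $([n]\setminus L)\cup D$ that agree with $\eta$ on $[n]\setminus L$. The product is over the $b$-blocks $I$ of $\eta'$ that are contained in $D$.

**Theorem 2 (sampling formula).** Fix $n$ and $c_0<1$. Uniformly for $nc\le c_0$,
$$P(\Upsilon=\eta)=\mathsf S(\eta)+O(1/\alpha),\qquad P(\Pi=\eta)=\mathsf S(\eta)+O(\log\alpha/\alpha).$$
Moreover, there are polynomials $A_{\eta,j}$ of degree at most $n$ such that, whenever $c=\gamma/\log\alpha<1/(4n)$, we have the convergent expansion
$$\mathsf S(\eta)=\sum_{j\ge0}A_{\eta,j}(e^{-\gamma})\Bigl(\frac{\gamma}{\log\alpha}\Bigr)^j .$$

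For a function $f$ on terminal states, let $f^*(\sigma)$ be its value after all $B$-blocks of $\sigma$ are merged. Put
$$\Delta_\gamma f=\Bigl[Me^{\gamma K}f^*+\int_0^1e^{\gamma(1-u)K}(M+\bar M)e^{\gamma uK}f^*\,du\Bigr](\sigma_0).$$
This is an elementary expression, since $e^{tK}$ keeps each $B$-block in $B$ independently with probability $e^{-t}$.

**Theorem 3 (the leading error).** Fix $n$ and $\gamma>0$, and let $\rho=\gamma\alpha/\log\alpha$. For every $f$ with values in $[0,1]$, as $\alpha\to\infty$,
$$Ef(\Pi^+)=Ef(\Upsilon^+)+\frac{2\log\alpha}{\alpha}\,\Delta_\gamma f+O(1/\alpha).$$
In particular, for $n\ge2$ the probability that $1$ and $2$ lie in the same block of $\Pi$ is
$$\frac{\Gamma(2+2c)}{1-2c}\,\kappa^2e^{-2\gamma}+\frac{2\log\alpha}{\alpha}\Bigl(2(1-e^{-2\gamma})-\frac{(1-e^{-\gamma})^2}{\gamma}\Bigr)+O(1/\alpha),\tag{4}$$
and $d_{TV}(\Pi,\Upsilon)$ has exact order $\log\alpha/\alpha$.

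The approximation in [5] has no exceptional family and at most one nonsingleton recombinant family. We can now quantify what it omits.

**Corollary 4.** In the setting of Theorem 3:

(a) An exceptional family exists with probability $\frac{\pi^2}{6}n\gamma^2e^{-\gamma}(\log\alpha)^{-2}+O((\log\alpha)^{-3})$. So the error of the approximation in [5] is not $o((\log\alpha)^{-2})$.

(b) For $1\le k\le n/2$ there is $b_{n,k}(\gamma)>0$ such that $\Pi$ has exactly $k$ nonsingleton $b$-blocks with probability $b_{n,k}(\gamma)(\log\alpha)^{-k}+O((\log\alpha)^{-k-1})$.

These results concern the diffusion model. I do not claim that the dependence on $n$ in Theorem 1 is optimal.

**Method.** We do not cut the sweep into phases. We construct one bounded function that nearly solves the backward equation over the whole sweep, in the spirit of the perturbed test function method [6]. The key is an exact identity (Lemma 9) that removes back-recombination.

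The use of Yule trees comes from [12, 5], and Lemma 8 is an analytic form of the skeleton decomposition of [7]. The function $h$ in Section 5, and with it the constant $\kappa$, comes from the classical computation for one lineage in a logistic sweep; compare [9, 1].

## 3. The process backward in time

Put $Y_t=X_{T-t/\alpha}$ for $t\le\zeta:=\alpha T$, and $Y_t=0$ afterwards. Put $U=1-Y$. We use two known facts.

First, the time reversal of the sweep is the Wright–Fisher diffusion conditioned on loss [10]. That is, $Y$ enters from $1$, is absorbed at $0$, and has generator
$$\mathcal L=x(1-x)\Bigl[\alpha^{-1}\partial_x^2-\coth\bigl(\tfrac{\alpha(1-x)}2\bigr)\partial_x\Bigr].$$

Second, by [5, (4.2) and Lemma 3.1],
$$E\int_0^\zeta u(Y_t)\,dt=\int_0^1u(x)\mathcal G(x)\,dx,\qquad \mathcal G(x)=\frac{(1-e^{-\alpha x})(1-e^{-\alpha(1-x)})}{x(1-x)(1-e^{-\alpha})},\tag{5}$$
and $E\zeta=2\log\alpha+O(1)$. Note that $\mathcal G(x)=\mathcal G(1-x)$ and $x(1-x)\mathcal G(x)\le1$.

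Let $\sigma_t$ be the state of the coalescent at time $t$. Write
$$v=x(1-x),\qquad \beta=\frac{2\alpha(1-x)}{e^{\alpha(1-x)}-1}\in[0,2].$$
The process $(Y,\sigma)$ has generator
$$\mathcal A=\bigl[-v\partial_x+c(1-x)K+cxJ\bigr]+\frac1\alpha\Bigl[v\partial_x^2-x\beta\partial_x+\frac2xM+\frac2{1-x}\bar M\Bigr].\tag{6}$$

The chain $\sigma$ makes finitely many jumps and stays at $\sigma_0$ for a positive time. Also $\int^\zeta dt/Y_t=\infty$ almost surely, since otherwise Itô's formula would give $\log Y_t$ a finite limit at $\zeta$. Hence $\sigma_\zeta=\Pi^+$ is terminal.

Suppose $F$ is bounded and continuous on $(0,1]\times\mathcal S$, is $C^2$ on $(0,1)$, and has limits $F(0,\sigma)$ at terminal states. If $E\int_0^\zeta|\mathcal AF|\,dt<\infty$, then Itô's formula, localization and dominated convergence give
$$EF(0,\Pi^+)-F(1,\sigma_0)=E\int_0^\zeta\mathcal AF(Y_t,\sigma_t)\,dt.\tag{7}$$

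**Lemma 5.** For every $c>0$,
$$E\int_0^\zeta\frac{N_b}{U}\,dt\le nE\zeta,\qquad E\int_0^\zeta YN_b\,dt\le n,\qquad E\int_0^\zeta\frac YU\binom{N_b}2dt\le\binom n2 .$$

*Proof.* Given $Y$, the probability $p_t$ that a given lineage is in $b$ solves $p'=c(U-p)$, with $p_0=0$. By Jensen's inequality,
$$p_t^j\le\int_0^tce^{-c(t-s)}U_s^j\,ds\qquad(j=1,2).$$
Lineages move independently until they merge. Hence $E[N_b\mid Y]\le np_t$ and $E[\binom{N_b}2\mid Y]\le\binom n2p_t^2$.

Since $\coth y\ge1/y$, we have $\mathcal L(1/(1-x))\le0$. Also $\mathcal Lx\le0$. So each of the nonnegative processes $V=1/U$, $V=Y$ and $V=Y/U=1/U-1$ satisfies $E[V_t\mid Y_{[0,s]}]\le V_s$ for $0<s<t$. By Fubini's theorem,
$$E\int_0^\zeta p_t^jV_t\,dt\le E\int_0^\zeta U_s^jV_s\,ds.$$
Take $(j,V)=(1,1/U)$, $(1,Y)$ and $(2,Y/U)$. In the last two cases use $E\int_0^\zeta UY\,ds\le1$, which follows from (5). ∎

Put $\nu=n+N_b/(1-x)$. Lemma 5 gives
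$$E\int_0^\zeta\nu\,dt\le Cn\log\alpha.\tag{8}$$

## 4. The Feller background and the Yule chain

Fix $f$ on terminal states with $0\le f\le1$. Let $\|\cdot\|$ denote the maximum norm on $\mathcal S$. Consider the process with generator
$$\mathcal B=z\partial_z^2-z\partial_z+cK+\frac2zM,$$
stopped when its first coordinate, a subcritical Feller diffusion, hits $0$. As in Section 3, its final state is terminal. Let $g(z,\sigma)\in[0,1]$ be the expected value of $f$ at the final state when the process starts from $(z,\sigma)$.

The function $g$ is smooth for $z>0$ and satisfies $\mathcal Bg=0$. Indeed, on a compact subinterval of $(0,\infty)$, the system $\mathcal Bu=0$ is triangular in the number of $B$-blocks, and each scalar equation has a nonpositive zeroth-order coefficient. So it has a smooth solution with the boundary values of $g$. That solution equals $g$ by Itô's formula and the strong Markov property.

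For terminal $\sigma$ we have $g(0+,\sigma)=f(\sigma)$. This holds because the jump rate is then at most $c$, and the extinction time tends to $0$ in probability as $z\to0$.

Write $g_1=zg'$ and $g_2=z^2g''$.

**Lemma 6.** For $c\le1$ and all $z>0$, we have $\|g_1\|\le7n$ and $\|g_2\|\le12n^2$.

*Proof.* Put $\psi=cKg/z+2Mg/z^2$. Then $g''-g'=-\psi$ and $\|\psi\|\le\omega(z):=n/z+n^2/z^2$. Since $g$ is bounded,
$$g'(z)=\int_0^\infty e^{-s}\psi(z+s)\,ds.\tag{9}$$
As $\omega$ is decreasing, $\|g'\|\le\omega$ and $\|g''\|\le2\omega$. For $z\le n$ this gives $\|g_2\|\le4n^2$.

For $z\ge n$ we have $\omega\le2n/z$, and so $\|\psi'\|\le2\omega/z+2\omega\|g'\|\le12n^2/z^2$. Differentiating (9) gives $\|g_2\|\le12n^2$.

Finally, Taylor's formula between $z$ and $z+z/n$ gives $\|g_1\|/n\le1+6$. ∎

Let $\gamma_i(z)=z^{i-1}e^{-z}/(i-1)!$ and $G_i=\int_0^\infty g(z,\cdot)\gamma_i(z)\,dz$.

**Lemma 7.** If $z\ge1$ and $i=\lfloor z\rfloor$, then $\|G_i-g(z,\cdot)\|\le Cn^2/z$.

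*Proof.* Let $\xi$ have density $\gamma_i$. The digamma and trigamma estimates give $E\log\xi=\log i+O(1/i)$ and $\operatorname{Var}(\log\xi)=O(1/i)$. By Lemma 6, the first two derivatives of $u\mapsto g(e^u,\sigma)$ are bounded by $7n$ and $19n^2$. Apply Taylor's formula at $u=\log z$. ∎

**Lemma 8.** If $\sigma$ has at most $i$ blocks of type $B$, then $G_i(\sigma)$ is the expected final value of $f$ when stages $i,\dots,1$ of the Yule chain are run from $\sigma$.

*Proof.* Let $i\ge2$. We have $\gamma_i'=\gamma_{i-1}-\gamma_i$ and $\gamma_i/z=\gamma_{i-1}/(i-1)$. Integrate by parts twice; the boundary terms vanish by Lemma 6. This gives
$$\int(zg''-zg')\gamma_i=-i\int g'\gamma_i=i(G_{i-1}-G_i).$$
Integrating $\mathcal Bg=0$ against $\gamma_i$ therefore yields
$$G_i=\Bigl(I-\frac ciK\Bigr)^{-1}\Bigl(I+\frac2{i(i-1)}M\Bigr)G_{i-1}.$$
The two factors are the transition matrices of the two steps of stage $i$.

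On terminal states $Mg=0$, so (9) gives $g'=O(1+|\log z|)$ near $0$. Hence on these states $\int(zg''-zg')e^{-z}\,dz=f-G_1$, and $G_1=(I-cK)^{-1}f$. The lemma follows by induction. ∎

## 5. Proof of Theorem 1

In Sections 5.1 and 5.2 we assume $c\le c_0<1$, and constants depend only on $c_0$.

### 5.1. Removing back-recombination

Define
$$a(x)=cx^c\int_0^xy^{-c}(1-y)^{c-1}\,dy,\qquad h=(1-x)^c+a,$$
$$q=a/h,\qquad r=1-1/h,\qquad w=h^{1/c},\qquad\theta=(1-x)(1-q).$$
Then $h'=ca/x$. So $h$ increases from $h(0)=1$ to $h(1)=c\,\Gamma(c)\Gamma(1-c)=\kappa$. Using $1-q=(1-x)^c/h$, we obtain
$$\frac{xw'}{w}=q,\qquad xr'=cq(1-r),\qquad q'=c(1-q)\Bigl(\frac1{1-x}+\frac qx\Bigr).\tag{10}$$

Directly from the definition, $a\le cx/((1-c)(1-x))$. Together with $q\le1$, this gives $q\le Cx$. From (10) and the identity $x(q/x)'=q'-q/x$ we then get
$$\frac qx+|q'|+v|q''|\le\frac{Cc}{1-x},\qquad \frac rx+|r'|+v|r''|\le Cc.\tag{11}$$
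We also have
$$0\le w-1\le Ccx.\tag{12}$$
For $x\le1/2$ this follows from $\log w=\int_0^xq(y)\,dy/y$. For $x\ge1/2$ it follows from $\log\kappa\le Cc^2$.

Let $\Lambda=\Lambda_x$ be the stochastic matrix on $\mathcal S$ that acts independently on the blocks as follows:

- a $b$-block changes to type $B$ with probability $q(x)$;
- a $B$-block has its tag raised with probability $r(x)$.

Primes on $\Lambda$ denote derivatives in $x$.

**Lemma 9.** $\;-v\Lambda'+\bigl(c(1-x)K+cxJ\bigr)\Lambda=c\theta\,\Lambda K$.

*Proof.* None of these operators changes the underlying partition. For a fixed partition, $\Lambda$ is a tensor product over the blocks, and $K$ and $J$ are sums over the blocks. By the product rule it suffices to treat one block.

Let $u=(u_1,u_2,u_3)$ be the values of a function at $(B,\tau)$, $(B,\tau^+)$ and $(b,\tau^+)$. Put $d=u_2-u_1$ and $e=u_2-u_3$; if $\tau=\tau^+$ then $d=0$. We have
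$$\Lambda u=\bigl(u_2-(1-r)d,\;u_2,\;u_2-(1-q)e\bigr),\quad Ku=(d-e,-e,0),\quad Ju=(0,0,e).$$
By (10), both sides of the identity send $u$ to $c\theta\,\bigl((1-r)d-e,\,-e,\,-qe\bigr)$. ∎

The quantity $\Lambda u(\sigma)$ is affine in each block's switching probability $p_I\in\{q,r\}$. Its first and mixed second partial derivatives in these probabilities are at most $4\|u\|$ in modulus. By (11),
$$\sum_I\bigl(p_I/x+|p_I'|+v|p_I''|\bigr)\le Cc\nu,\qquad(1-x)\sum_I|p_I'|\le Ccn.$$
Hence, at every state,
$$|(\Lambda-I)u|\le Ccx\nu\|u\|,\qquad|\Lambda'u|\le Cc\nu\|u\|,\qquad v|\Lambda''u|\le Ccn\nu\|u\|.\tag{13}$$

### 5.2. The approximate solution

Define
$$F(x,\cdot)=\Lambda_x\,g(z(x),\cdot),\qquad z(x)=\alpha x/w(x).$$
Then $0\le F\le1$, and $F(0,\sigma)=f(\sigma)$ at terminal states. Below, $g$, $g_1$ and $g_2$ are evaluated at $z(x)$.

**Proposition 10.** Let $j=1$ if $f$ does not depend on the tags, and $j=2$ otherwise. Then
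$$\alpha\mathcal AF=2\Lambda Mg+\frac2{1-x}\bar MF+O(cn^j\nu+n\beta).$$

*Proof.* By (10), $z'/z=(1-q)/x$. Hence
$$\partial_xg=\frac{1-q}xg_1,\qquad\partial_x^2g=\frac{(1-q)^2}{x^2}g_2-\Bigl(\frac{q'}x+\frac{q(1-q)}{x^2}\Bigr)g_1.$$
By Lemma 9 and $\mathcal Bg=0$, the first bracket in (6) sends $F$ to
$$\theta\Lambda(cKg-g_1)=-\frac{\theta w}{\alpha x}\Lambda(g_2+2Mg).$$
Adding the second bracket gives the exact identity
$$\begin{aligned}\alpha\mathcal AF={}&\frac{2(1-\theta w)}x\Lambda Mg+\frac2{1-x}\bar MF+\frac2x(M\Lambda-\Lambda M)g\\&+\frac{\theta(1-q-w)}x\Lambda g_2-\Bigl((1-x)q'+\frac{\theta q}x\Bigr)\Lambda g_1+2\theta\Lambda'g_1+v\Lambda''g\\&-\beta\bigl((1-q)\Lambda g_1+x\Lambda'g\bigr).\end{aligned}$$

By (11) and (12),
$$\frac{1-\theta w}x=1+\frac{(1-x)\bigl(1-(1-q)w\bigr)}x=1+O(c).$$
So the first term is $2\Lambda Mg+O(cn^2)$. The coefficients of $\Lambda g_2$ and $\Lambda g_1$ in the second line are likewise $O(c)$. By Lemma 6, (13) and $\nu\ge n$, the second line is $O(cn\nu)$ and the third is $O(n\beta+c\nu)$.

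It remains to bound the commutator. Write it as $M(\Lambda-I)g-(\Lambda-I)Mg$. Mergers in $B$ do not change $\nu$, so (13) bounds it by $Ccn^2x\nu$. This settles the case $j=2$.

If $f$ ignores tags, so does $g$. The contributions to $M\Lambda g$ and $\Lambda Mg$ of pairs that are already of type $B$ then cancel exactly. Every remaining pair contains a block that $\Lambda$ switched from $b$ to $B$. The expected number of such pairs is at most $nN_bq\le Ccnx\nu$, and each contributes at most $1$ in modulus. This settles the case $j=1$. ∎

*Proof of Theorem 1(a).* We have $z(1)=\alpha\kappa^{-1/c}\ge\alpha/C$ by (12). If $n>\lfloor z(1)\rfloor$, the claimed bounds are trivial for large enough $C$. Otherwise $m=\lfloor z(1)\rfloor$. Since $r(1)=1-1/\kappa$, Lemmas 7 and 8 give
$$F(1,\sigma_0)=\Lambda_1G_m(\sigma_0)+O(n^2/\alpha)=Ef(\Upsilon^+)+O(n^2/\alpha).\tag{14}$$

Next, $|2\Lambda Mg|\le n^2$ and $|2\bar MF|\le nN_b$. So Proposition 10 gives $\alpha|\mathcal AF|\le C(n+cn^j)\nu$. By (7), (8) and (14),
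$$|Ef(\Pi^+)-Ef(\Upsilon^+)|\le C(n^2+cn^{j+1})\frac{\log\alpha}\alpha .$$
Taking the supremum over $f$ proves both bounds. ∎

### 5.3. Large recombination rates

*Proof of Theorem 1(b).* By a union bound over pairs we may take $n=2$. Stop the process at the merger. By Lemma 5, a merger in $b$ has probability at most $\alpha^{-1}E\int_0^\zeta N_b/U\,dt\le2E\zeta/\alpha$.

For a merger in $B$, put $\phi(x)=48/(c\alpha x+24)$. Let $V=\phi(x)$ when there are two $B$-blocks, $V=1$ after a merger in $B$, and $V=0$ otherwise. With $y=x+24/(c\alpha)$ and $c\ge3/4$,
$$\mathcal L\phi\le\Bigl(1+\frac4{\alpha y}\Bigr)\phi\le\Bigl(1+\frac c6\Bigr)\phi\le\frac32c\phi.$$
So when there are two $B$-blocks, the drift of $V$ is at most
$$\Bigl(2x-\frac12\Bigr)c\phi+\frac2{\alpha x}(1-\phi).$$
For $x\le1/6$ this is at most $c(-8+2)/(c\alpha x+24)<0$. For $x>1/6$ it is at most $C/\alpha$.

With one block of each type the drift is $cx\phi\le48/\alpha$. In all other states it is $0$. By localization and Fatou's lemma, a merger in $B$ has probability at most $\phi(1)+CE\zeta/\alpha\le C\log\alpha/\alpha$. ∎

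## 6. The sampling formula

*Proof of Theorem 2.* We may assume that $\alpha$ is large. Conditioning on the first event in stage $i$ gives the recursion (1). Thus $Q_i(\mathbf n)$ is the probability that stages $i,\dots,1$, started from $\ell$ singletons of type $B$, produce a given typed partition of shape $\mathbf n$.

*Reduced partitions.* Let $\mathbf n$ be reduced, with $2\le\ell\le n$. The first event of the chain must then be a merger. Put
$$\varphi(i)=\prod_{j>i}\Bigl(1-\frac{\ell(\ell-1)}{j(j-1)}\Bigr)=\frac{i!\,(i-1)!}{(i-\ell)!\,(i+\ell-1)!}.$$
Summing over the stage $i$ of the first merger gives
$$Q_m(\mathbf n)=\sum_{i=\ell}^m\Bigl(\prod_{j=i}^m\frac j{j+\ell c}\Bigr)\frac{\varphi(i)}{\varphi(m)}\sum_a\frac{n_a(n_a-1)}{i(i-1)}Q_{i-1}(\mathbf n-e_a).$$
This is the series (2) truncated at $i=m$, multiplied by
$$\frac{\Gamma(m+1)}{\Gamma(m+1+\ell c)\,\varphi(m)}=\lambda^\ell\bigl(1+O(1/\alpha)\bigr).$$
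The terms of (2) are $O(i^{\ell c-2})$, so its tail beyond $m$ is $O(m^{\ell c-1})$. Hence
$$Q_m(\mathbf n)=\lambda^\ell\mu(\mathbf n)+O(1/\alpha).\tag{15}$$
This is trivial for $\ell=0$. It also holds for $\ell=1$, because $Q_m(1;)=\prod_{i\le m}i/(i+c)$.

*Singletons.* For every terminal typed partition $\xi$ of $[n]$,
$$\mathbf 1\{\text{each element of }L\text{ is a }b\text{-singleton of }\xi\}=\sum_{D\subseteq L}(-1)^{|D|}\prod_I(1-|I\cap D|),\tag{16}$$
where $I$ runs over the $b$-blocks of $\xi$ contained in $L$.

To prove (16), note that the sum factorizes over the blocks of $\xi$. A $b$-block of size $t$ contained in $L$ contributes $\sum_j(-1)^j\binom tj(1-j)=\mathbf 1\{t=1\}$. Any other block, having $t$ elements in $L$, contributes $\sum_j(-1)^j\binom tj=\mathbf 1\{t=0\}$.

Take $\xi=\Upsilon$, multiply (16) by the indicator that $\Upsilon$ agrees with $\eta$ on $[n]\setminus L$, and take expectations. The term for $D$ depends only on the restriction of $\Upsilon$ to $([n]\setminus L)\cup D$, and it vanishes unless that restriction is reduced. Without tags, the Yule chain restricted to a subsample is the Yule chain of that subsample with the same $m$. So (15) gives $P(\Upsilon=\eta)=\mathsf S(\eta)+O(1/\alpha)$. The statement for $\Pi$ follows from Theorem 1.

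*Analyticity.* Write $Q_i(\mathbf n)$ as a sum over histories of the chain. In stage $j$, with $k$ blocks of type $B$ present, a type change contributes the factor $c/(j+kc)$. The end of step 1 contributes $j/(j+kc)$. The factors from step 2 do not involve $c$.

For complex $|c|\le1/(4n)$, each $c$-dependent factor has modulus at most $(j+\frac14)/(j-\frac14)$ times its value at $|c|$. There are at most $n$ type changes. Therefore
$$|Q_i(\mathbf n)|\le(5/3)^n\prod_{j\le i}\frac{j+1/4}{j-1/4}=O(i^{1/2}).$$
The terms of (2) are then $O(i^{-5/4})$, uniformly on the disc. So every $\mu(\mathbf n)$ is analytic for $|c|<1/(4n)$, as is $\kappa$. Substitute $\lambda=\kappa e^{-\gamma}$ in (3) and expand in $c$. ∎

*Proof of Corollary 4.* By Theorem 1 it suffices to treat the Yule chain.

(a) Let $n_0$ be the size of the $B$-block of $\Upsilon$. This block is exceptional exactly when one of its members had its tag raised at the start. The initial tags are independent of $\Upsilon$, so the probability is $E[1-\kappa^{-n_0}]$. Now use $\kappa=1+\pi^2c^2/6+O(c^4)$ and $En_0=nQ_m(1;)=ne^{-\gamma}(1+O(c))$.

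(b) By Theorem 2 the probability has an asymptotic expansion in powers of $c$. So it suffices to bound it above and below by positive multiples of $c^k$.

For the upper bound, the event requires at least $k$ type changes after the first merger. That merger occurs in stage $i$ with probability at most $n^2/(i(i-1))$. The remaining running time $R$ is a sum of exponential variables of rates $1,\dots,i-1$. By Minkowski's inequality, $ER^k\le k!\,(1+\log i)^k$. So $k$ further type changes have probability at most $(nc)^kER^k/k!\le(nc(1+\log i))^k$. Summing over $i$ gives $O(c^k)$.

For the lower bound, the probability that nothing happens in stages $m,\dots,n+1$ is bounded away from $0$. From there, prescribe the following history. A pair merges in stage $n$, and the only event in stage $n-1$ is that this block changes type. This pattern is carried out $k$ times in succession, and no further type change occurs. The history involves $n$ stages and exactly $k$ type changes, so its probability is at least a positive multiple of $c^k$. ∎

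## 7. Proof of Theorem 3

Constants now depend on $n$ and $\gamma$, and $c\log\alpha=\gamma$. Abbreviate $\langle u\rangle=E\int_0^\zeta u(Y_t,\sigma_t)\,dt$. Put
$$\varepsilon(x)=\frac{\log(1+y)}y,\qquad y=\alpha\min(x,1-x).$$
Each of $\beta$, $\frac1{1+\alpha x}$, $\frac1{1+\alpha(1-x)}$ and $\frac{\log(1+\alpha x)}{\alpha x}$ is $O(\varepsilon)$. For $x\le1/2$ we have $\mathcal G(x)\le4\alpha/(1+\alpha x)$. Together with the symmetry of $\mathcal G$, (8) and Lemma 5, this gives
$$\langle\varepsilon\rangle+\langle c\nu\rangle+\langle xN_b\rangle+\Bigl\langle\frac x{1-x}\binom{N_b}2\Bigr\rangle=O(1).\tag{17}$$

**Step 1: simplifying the residual.** Put $\tilde g(z)=e^{c\log(1+z)K}f^*$. Since $Mf^*=0$, we have $M\tilde g=O(c\log(1+z))$. Direct differentiation gives $z\tilde g''-z\tilde g'+cK\tilde g=O(c/(1+z))$. Hence
$$\mathcal B\tilde g=O\bigl(c\log(1+z)/z\bigr).$$

The Green function of the Feller diffusion started at $z$ is $(e^{\min(z,y)}-1)e^{-y}/y\le(1-e^{-y})/y$. Also $\tilde g(0)=f$ on terminal states. The analogue of (7) for $\mathcal B$ therefore gives, uniformly in $z$,
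$$\|g-\tilde g\|\le Cc\int_0^\infty\frac{\log(1+y)}y\cdot\frac{1-e^{-y}}y\,dy=O(c).$$

Put $s(x)=\log(1+\alpha x)$ and $\Phi(s)=(M+\bar M)e^{csK}f^*$. By (12), $\log(1+z(x))=s(x)+O(c)$. In Proposition 10, write $\frac1{1-x}=1+\frac x{1-x}$, and use (13) to remove $\Lambda$. This gives
$$\alpha\mathcal AF=2\Phi(s(x))+O\Bigl(c\nu+\varepsilon+\frac x{1-x}\binom{N_b}2\Bigr).$$
By (7), (14) and (17),
$$Ef(\Pi^+)-Ef(\Upsilon^+)=\frac2\alpha\langle\Phi(s(x))\rangle+O(1/\alpha).\tag{18}$$
We evaluate $\langle(1-x)\Phi\rangle$ and $\langle x\Phi\rangle$ separately.

**Step 2: the weight $1-x$.** Define
$$H(s)=\int_0^se^{c(s-u)K}\Phi(u)\,du.$$
For $0\le s\le s(1)$ we have $H=O(s)$, $H'=cKH+\Phi=O(1)$ and $H''=O(1)$. Direct differentiation gives $\mathcal Ls=-(1-x)+O(\varepsilon)$ and $v(s')^2/\alpha=O(\varepsilon)$.

Apply (6) to $H(s(x))$. The terms with $J$, $M$ and $\bar M$ are $O(xN_b)$, $O(\varepsilon)$ and $O(\nu\log\alpha/\alpha)$ respectively. Hence
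$$\mathcal A[H(s(x))]=-(1-x)\Phi(s(x))+O(\varepsilon+xN_b+c\nu).$$
Since $H(0)=0$, equations (7) and (17) give $\langle(1-x)\Phi\rangle=H(s(1))(\sigma_0)+O(1)$. That is,
$$\langle(1-x)\Phi\rangle=\log\alpha\int_0^1\bigl[e^{\gamma(1-u)K}(M+\bar M)e^{\gamma uK}f^*\bigr](\sigma_0)\,du+O(1).\tag{19}$$

**Step 3: the weight $x$.** Put $R(x)=\log\frac{1+\alpha}{1+\alpha(1-x)}$. Then $R(0)=0$ and $\mathcal LR=-x+O(\varepsilon)$. No transition leads into $\sigma_0$, because tags never decrease and blocks never split. Therefore
$$\mathcal A\bigl[R\,\mathbf 1_{\{\sigma=\sigma_0\}}\bigr]=-x\,\mathbf 1_{\{\sigma=\sigma_0\}}+O\Bigl(\varepsilon+(1-x)R+\frac R{\alpha x}\Bigr).$$

We have $R\le-\log(1-x)$, so $\langle(1-x)R\rangle=O(1)$ by (5). By convexity, $R/(\alpha x)\le\log(1+\alpha)/\alpha\le\varepsilon$. Thus (7) gives
$$\langle x\mathbf 1_{\{\sigma=\sigma_0\}}\rangle=\log\alpha+O(1).$$
By symmetry, $\langle x\rangle=E\zeta/2=\log\alpha+O(1)$. Subtracting, $\langle x\mathbf 1_{\{\sigma\ne\sigma_0\}}\rangle=O(1)$.

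The function $\Phi$ is bounded, and $x\|\Phi(s(x))-\Phi(s(1))\|\le Ccx\log(1/x)\le Cc$. Also $\bar Mu(\sigma_0)=0$ for every $u$. It follows that
$$\langle x\Phi\rangle=\log\alpha\;\bigl[Me^{\gamma K}f^*\bigr](\sigma_0)+O(1).\tag{20}$$
Equations (18), (19) and (20) prove the first assertion of Theorem 3.

**Step 4: pairs and sharpness.** By restriction to $\{1,2\}$ we may take $n=2$. Let $f$ be the indicator that there is a single block.

The function $e^{tK}f^*$ equals $1$ on one-block states, $e^{-2t}$ on states with two $B$-blocks, and $0$ otherwise. Hence
$$\Delta_\gamma f=1-e^{-2\gamma}+\int_0^1\bigl[e^{-2\gamma u}-e^{-2\gamma}+(1-e^{-\gamma u})^2\bigr]du=2(1-e^{-2\gamma})-\frac{(1-e^{-\gamma})^2}\gamma.$$
The integrand is nonnegative, so $\Delta_\gamma f>0$. Thus $d_{TV}(\Pi,\Upsilon)$ is at least a positive multiple of $\log\alpha/\alpha$ for large $\alpha$, matching Theorem 1.

Finally, (15) gives $Ef(\Upsilon)=\lambda^2(\mu(2;)+\mu(0;2))+O(1/\alpha)$. Since $Q_i(1;)+Q_i(0;1)=1$, formula (2) gives
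$$\mu(2;)+\mu(0;2)=2\sum_{i\ge2}\frac{\Gamma(i+2c)}{(i+1)!}=\frac2{1-2c}\sum_{i\ge2}\Bigl(\frac{\Gamma(i+2c)}{i!}-\frac{\Gamma(i+1+2c)}{(i+1)!}\Bigr)=\frac{\Gamma(2+2c)}{1-2c}.$$
This proves (4). ∎
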